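\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\clear}{\mathsf{clear}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\trap}{\mathsf{trap}}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\Diag}{\mathsf{Diag}}

\begin{document}

\title{The Price of Minimal Delay in Active Diagnosis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In active diagnosis, a controller restricts a partially observed system so that every fault is eventually detected. For systems with $n$ states, Haar, Haddad, Melliti and Schwoon showed that $2^{O(n)}$ memory states suffice to come within a factor two of the minimal detection delay. They left open the memory needed for the minimal delay itself, which they placed between $2^{\Omega(n\log n)}$ and $2^{O(n^2)}$. We show that the answer is $2^{\Theta(n^2)}$, already for deterministic systems over a fixed alphabet. We then prove, without any complexity assumption, that computing the minimal delay takes time $2^{\Theta(n^2)}$ in the worst case, although the existence of a controller is decidable in time $2^{O(n)}$. Both results are the extreme case of a trade-off: for $2^{-n}\le\epsilon\le 1/4$, coming within a factor $1+\epsilon$ of the minimal delay costs $(1/\epsilon)^{\Theta(n)}$, in memory and in time. The lower bounds store data in the ages of undetected faults and protect these data with a single checksum. They extend to bounded synthesis from universal $K$-co-B\"uchi automata, where they show that the usual construction with counting functions is optimal up to a constant factor in the exponent.
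\end{abstract}

\section{Introduction}

A fault in a discrete event system is often invisible when it occurs, and must be inferred from the events observed afterwards~\cite{SSLST95}. When some behaviors of the system hide a fault forever, one can try to exclude them by control. This is the \emph{active diagnosis} problem of Sampath, Lafortune and Teneketzis~\cite{SLT98}. A solution, called a \emph{pilot}, watches the observable events, disables some controllable ones without blocking the system, and reports faults. Its quality is measured by its \emph{delay}, the largest number of observable events between a fault and its detection. Its cost is measured by its number of memory states.

Haar, Haddad, Melliti and Schwoon~\cite{HHMS} proved that the existence of a pilot is ExpTime-complete and that, for systems with $n$ states, $2^{\Theta(n)}$ memory states are sufficient and sometimes necessary. Their pilot has at most twice the minimal delay. For pilots that attain the minimal delay, they gave an upper bound of $2^{O(n^2)}$ states and a lower bound of $2^{\Omega(n\log n)}$ states, and left the exact order open. The two bounds correspond to two different pictures. The smaller one would suffice if a pilot only had to know the order in which the suspected faults occurred. The larger one allows it to keep an $O(n)$-bit age for each of them. In this paper, we show that the ages are needed. The reason can be seen on a small scheduling problem.

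\begin{example}\label{ex:workshop}
A workshop has $m$ machines. During a first period of $k$ rounds, the environment switches each machine on at a time of its choice. During a second period of $k$ rounds, the controller switches them off. A machine may break down silently when it is switched on, and the breakdown is noticed only when it is switched off. The delay is thus the longest running time of a machine.

Suppose that the running times must add up to $mk$. The delay is then at least $k$, and it equals $k$ only if every machine runs for exactly $k$ rounds. So an optimal controller must remember all the starting times, and needs $k^m$ states. In contrast, the rules can be checked with one flag per machine, one clock and one sum. This takes $O(m)$ bits, even when $k=2^m$.
\end{example}

\paragraph{{\bf Contributions}}
Section~\ref{sec:problem} defines the problem. In Section~\ref{sec:memory}, we prove that pilots with minimal delay may need $2^{\Omega(n^2)}$ states, which closes the gap of~\cite{HHMS}. More generally, a delay within a factor $1+\epsilon$ of the minimum may need $(1/\epsilon)^{\Omega(n)}$ states. The proof has two steps. \emph{(1)} We formalize Example~\ref{ex:workshop} as a game whose rules are enforced by a referee with $O(m)$ bits of memory. \emph{(2)} We compile any such game into a deterministic system with $O(m)$ states over a fixed alphabet. The correct runs of this system carry the memory of the referee, and its faulty runs measure the running times.

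In Section~\ref{sec:time}, we show that the referee can use the controller as a reliable storage device. The deadlines prevent the controller from increasing a stored number, and the checksum then prevents it from decreasing one. A system with $O(m)$ states can therefore simulate an alternating machine with $m^2$ tape cells. This gives unconditional time lower bounds of $2^{\Omega(n^2)}$ for computing the minimal delay and $(1/\epsilon)^{\Omega(n)}$ for approximating it.

Section~\ref{sec:algorithm} gives matching upper bounds by measuring ages with a coarse clock. In particular, the factor two of~\cite{HHMS} can be replaced by any constant greater than one while memory and time remain $2^{O(n)}$. Finally, in Section~\ref{sec:synthesis}, we transfer the lower bounds to synthesis from universal $K$-co-B\"uchi automata.

\paragraph{{\bf Related works}}
The model and the previous bounds are from~\cite{HHMS}. B\"ohm et al.~\cite{BHHHS15} extend the model with observable quiescence and obtain pilots of almost optimal size and delay. Under perfect information, trade-offs between memory and bounds are studied for games with counters in~\cite{FHKS15}, and for parity games with costs in~\cite{WZ17}. The role of incomparable histories in memory lower bounds for safety objectives is made precise in~\cite{CFH24}.

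Our proofs use several known ideas. Spreading the tape of a machine over the runs that an observer considers possible is standard for games with imperfect information, whose hardness goes back to Reif~\cite{Reif84}. Encoding data in the timing of events is familiar from timed automata~\cite{AD94}. Deadlines without slack also force exact periods in dense pinwheel scheduling~\cite{HMRTV89}. Unconditional lower bounds for games, obtained from alternation and diagonalization, appear for instance in~\cite{AIK84}. On the algorithmic side, we use the breakpoint construction~\cite{MH84}, as~\cite{HHMS} does, and safety games over counting functions~\cite{SF07,FJR11}. Counting blocks of time instead of single steps is reminiscent of the alternating-color technique~\cite{KPV09}.

\section{Problem statement}\label{sec:problem}

\subsection{Preliminaries}

\paragraph{Transition systems --}
A \emph{labeled transition system} (LTS) is a tuple $\A=(Q,q_0,\Sigma,T)$ with a finite set $Q$ of states, an initial state $q_0$, a finite set $\Sigma$ of events, and transitions $T\subseteq Q\times\Sigma\times Q$. A subset $\Sigma_o\subseteq\Sigma$ of the events is \emph{observable}, and a subset $\Sigma_c\subseteq\Sigma_o$ is \emph{controllable}. One unobservable event $f$ is the \emph{fault}. As in~\cite{HHMS}, we assume that every state has an outgoing transition and that there is no cycle of unobservable transitions. The LTS is \emph{deterministic} if each state has at most one outgoing transition for each event.

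A \emph{run} is a finite path from $q_0$, and its \emph{observation} is the sequence of its observable events. A run is \emph{faulty} if it contains $f$, and \emph{correct} otherwise. The \emph{age} of a faulty run is the number of observable events after its first fault. An observation is \emph{surely faulty} if no correct run has this observation.

\paragraph{Controllers --}
A \emph{controller} is a mapping $\cont:\Sigma_o^*\to 2^{\Sigma_c}$ that gives the controllable events enabled after each observation. A run is \emph{allowed} if each of its controllable events is enabled after the observation that precedes it. Notice that this depends only on the observation of the run. The controller is \emph{live} if every allowed run can be extended by one transition into an allowed run. Its \emph{delay} is the least $d\in\nat$ such that every allowed faulty run of age at least $d$ has a surely faulty observation. The delay is $\infty$ if there is no such $d$.

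\paragraph{Pilots --}
A \emph{pilot} is a deterministic finite automaton over $\Sigma_o$ whose states are labeled with a subset of $\Sigma_c$ and a verdict. The subsets must define a live controller. The verdict reached on the observation of an allowed run must tell whether this observation is surely faulty. The \emph{size} of a pilot is its number of states, and its delay is that of its controller. Our lower bounds make no use of the verdicts.

\subsection{Diagnosis with minimal delay}

The \emph{index} $\ind(\A)$ is the least delay of a live controller. The LTS is \emph{actively diagnosable} if its index is finite.\footnote{Active diagnosability is defined in~\cite{HHMS} by the absence of infinite ambiguous observations under some live controller. It is shown there that a finite delay can then be achieved.} For $\epsilon\ge0$, a pilot is \emph{$(1+\epsilon)$-optimal} if its delay is at most $(1+\epsilon)\cdot\ind(\A)$, and it is \emph{optimal} if its delay is $\ind(\A)$. An \emph{$\epsilon$-estimate} of the index is an integer between $\ind(\A)$ and $(1+\epsilon)\cdot\ind(\A)$.

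We study the size of $(1+\epsilon)$-optimal pilots and the time needed to compute $\epsilon$-estimates, as functions of $\epsilon$ and $n=|Q|$. Running times refer to deterministic multi-tape Turing machines.

\section{Memory requirements of optimal pilots}\label{sec:memory}

This section is devoted to the following lower bound.

\begin{theorem}\label{thm:memory}
There are an alphabet $\Sigma$ and a constant $c>0$ with the following property. For all large enough $n$ and all $\epsilon$ with $2^{-n}\le\epsilon\le1/4$, there is an actively diagnosable deterministic LTS over $\Sigma$, with at most $n$ states, all of whose $(1+\epsilon)$-optimal pilots have size at least $(1/\epsilon)^{cn}$. In particular, optimal pilots may need $2^{cn^2}$ states.
\end{theorem}

The proof goes through two kinds of games. Job games are easy to program, and games on ring machines are easy to turn into transition systems.

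\subsection{Job games}\label{subsec:jobs}

\paragraph{Jobs --}
Consider $m$ \emph{slots}, initially empty, each of which can hold one \emph{job}. Three actions apply to a slot. The action $\keep$ does nothing. The action $\clear$ removes the job in the slot, if any. The action $\start$ does the same and then creates a new job in the slot. A job created at time $t$ and removed at time $t'$ has \emph{lifetime} $t'-t$, and a job that is never removed has lifetime $\infty$.

\paragraph{Referees --}
A \emph{referee} $\F$ consists of a finite alphabet $\Delta$ and a deterministic Turing machine. Given a \emph{register} $r\in\Delta^m$ and vectors $\bar u,\bar v\in\{0,1\}^m$, the machine computes a new register in $\Delta^m$ and a vector of actions in $\{\keep,\clear,\start\}^m$. It must work in space $O(m)$ and in time polynomial in $m$. The same machine is used for all $m$. By choosing $\Delta$ large enough, we can keep $O(m)$ bits in the register.

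The \emph{job game} $G(\F,r)$ starts with register $r$ and lasts for infinitely many rounds. In each round, the controller chooses $\bar u$, then the environment chooses $\bar v$, and then the referee updates the register and applies its actions to the $m$ slots. Time is counted in rounds.

\paragraph{Strategies --}
A \emph{strategy} maps each finite sequence of moves of the environment to a move of the controller. It has \emph{size} $M$ if it is computed by a Moore machine with $M$ states, that is, by a deterministic automaton that reads the moves of the environment and whose current state determines the next move of the controller. The \emph{cost} of a play is the supremum of the lifetimes of its jobs, or $0$ if there is no job. The cost of a strategy is the supremum of the costs of the plays consistent with it. The \emph{value} $\val(G)$ of a game $G$ is the least cost of a strategy.

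\paragraph{Penalties --}
Our referees keep a number $k$ in their register and may apply a \emph{penalty}. This means that, in the next round, the referee starts a job in the first slot and clears all other slots. It clears this job $k+1$ rounds later, and uses only $\keep$ otherwise. A play with a penalty has cost at least $k+1$.

\smallskip
We can now make Example~\ref{ex:workshop} precise.

\begin{proposition}\label{prop:copy}
There is a referee $\F$ such that, for all $m\ge1$ and $2\le k\le2^m$, there is a register $r\in\Delta^m$ for which $G(\F,r)$ has value $k$ and every strategy of cost at most $k$ has size at least $k^m$.
\end{proposition}

\begin{proof}
For each slot $i$, let $x_i$ be the first round among $1,\dots,k$ in which $v_i=1$, or $k$ if there is none. The referee starts a job in slot $i$ in round $x_i$. Let $k+y_i$ be the first round among $k+1,\dots,2k$ in which $u_i=1$, or $2k$ if there is none. The referee clears slot $i$ in round $k+y_i$. After round $2k$, it applies the penalty if $\sum_i x_i\neq\sum_i y_i$, and stays idle forever otherwise. The register holds $k$, a round counter, one flag per slot and the two partial sums, so $O(m)$ bits suffice.

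The job in slot $i$ has lifetime $k+y_i-x_i$. In a play without penalty, these lifetimes have average $k$. Hence every play has cost at least $k$, with equality if and only if $y_i=x_i$ for all $i$. The controller knows $x=(x_1,\dots,x_m)$ after round $k$ and can play $y=x$, so the value is $k$.

Take a Moore machine for a strategy of cost $k$. For $x\in\{1,\dots,k\}^m$, let the environment play $v_i=1$ exactly in round $x_i$, and let $\mu(x)$ be the state of the machine after round $k$. From then on the environment plays only zero vectors, so $y$ is determined by $\mu(x)$. Since $y=x$, the mapping $\mu$ is injective.
\qed\end{proof}

\subsection{Ring machines}

A \emph{ring machine} is a tuple $\R=(P,p_0,\Gamma,\delta)$ with a finite set $P$ of control states, an initial state $p_0$, a finite tape alphabet $\Gamma$, and a function
\[
\delta:P\times\Gamma\times\{0,1\}\times\{0,1\}\to P\times\Gamma\times\{\keep,\clear,\start\}.
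\]
A word $w=w_0\dots w_{m-1}\in\Gamma^m$ defines a game $G(\R,w)$ on a circular tape that initially contains $w$. Each cell is also a slot. In step $t=0,1,\dots$, the machine scans cell $t\bmod m$. The controller chooses a bit $u$, and then the environment chooses a bit $v$. If the machine is in state $p$, scans $\gamma$, and $\delta(p,\gamma,u,v)=(p',\gamma',\alpha)$, then it enters $p'$, writes $\gamma'$ and applies $\alpha$ to the scanned cell. Time is counted in steps. Strategies, sizes, costs and values are defined as for job games. A \emph{sweep} consists of $m$ consecutive steps starting at cell $0$.

\begin{lemma}\label{lem:ring}
For every referee $\F$ there is a ring machine $\R$ with the following property. For all large enough $m$ and all $r\in\Delta^m$, one can compute in polynomial time a word $w\in\Gamma^m$ and an integer $L\ge1$ such that
\begin{enumerate}
\item a strategy of cost $\kappa$ in $G(\F,r)$ yields a strategy of cost $L\kappa$ in $G(\R,w)$;
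\item a strategy of cost $\kappa$ in $G(\R,w)$ yields a strategy of cost at most $\kappa/L$ in $G(\F,r)$, and if the former has size $M$ then so has the latter.
\end{enumerate}
\end{lemma}

\begin{proof}
The tape has a constant number of tracks. One marks the first and the last cell. Four hold the register, $\bar u$, $\bar v$ and the vector of actions. The $O(m)$ work cells of $\F$ are folded onto further tracks, with a marker for its head. The last track holds a binary counter on its first $\eta$ cells, least significant bit first. This counter is initially $1$ and is incremented modulo $2^\eta$ in every sweep. The sweep that follows an overflow is called an \emph{action sweep}, and the control state records whether the current sweep is one. Thus the action sweeps are exactly those whose number, counting from $1$, is a multiple of $2^\eta$.

One round of the job game is simulated by $2^\eta$ sweeps. In the first, the machine stores the bits of the controller as $\bar u$. In the second, it stores the bits of the environment as $\bar v$. All other bits of the players are ignored. It then simulates $\F$ and waits for the action sweep, in which it applies to each cell the action that $\F$ has computed for it. In every other step the action is $\keep$.

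A move of $\F$ takes $O(m)$ sweeps to simulate. Indeed, a marker is easily moved one cell forward. To move it backward, an auxiliary marker is advanced by one cell per sweep until it is found to stand just before the first one. So $\F$ is simulated in polynomially many sweeps, and we can take $\eta=O(\log m)$, which is at most $m$ for large $m$. Let $L=m2^\eta$. A job that lives for $\ell$ rounds in the job game lives for exactly $\ell L$ steps on the ring.

For the first claim, the controller spells out its vector $\bar u$ in the first sweep of each round. For the second, we run the given strategy against an environment that sets all ignored bits to $0$. The vector $\bar u$ of a round is then determined by the earlier vectors $\bar v$, which defines a strategy in $G(\F,r)$ of cost at most $\kappa/L$. If the given strategy is a Moore machine, its state at the beginning of a round determines $\bar u$ and, together with $\bar v$, its state at the beginning of the next round. So the same set of states suffices.
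\qed\end{proof}

\subsection{Reduction to active diagnosis}

\paragraph{The system --}
Let $\R=(P,p_0,\Gamma,\delta)$ be a ring machine and let $w\in\Gamma^m$ with $m\ge2$. We build an LTS $\A(\R,w)$. Its controllable events are the pairs $(\gamma,u)\in\Gamma\times\{0,1\}$, by which the controller announces the scanned symbol and chooses its bit. The other observable events are $0$, $1$, $\go$ and $\alarm$. The unobservable events are $f$ and $\tau$. The alphabet thus depends only on $\R$.

The main states are the triples $(p,j,\xi)$ with $p\in P$, $0\le j<m$ and $\xi\in\Gamma\cup\{\star\}$. A run in such a state follows the cell that will be scanned in $j$ steps. It carries the content of that cell if $\xi\in\Gamma$, and a job in that cell if $\xi=\star$. There are also intermediate states $(p,j,\xi,\gamma,u)$ and $\langle p,\gamma\rangle$, for $\gamma\in\Gamma$ and $u\in\{0,1\}$, and states $q_0,\dots,q_{m-1}$, $\trap$, $\trap'$ and $\sink$. The initial state is $q_0$, and the transitions are as follows.
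\begin{enumerate}
\item For $j<m-1$, we have $q_j\xrightarrow{\tau}q_{j+1}$. For $j<m$, we have $q_j\xrightarrow{\go}(p_0,j,w_j)$.
\item On the event $(\gamma,u)$, the state $(p,j,\xi)$ moves to $\trap$ if $j=0$ and $\xi\in\Gamma\setminus\{\gamma\}$. Otherwise it moves to $(p,j,\xi,\gamma,u)$.
\item Let $v\in\{0,1\}$ and $\delta(p,\gamma,u,v)=(p',\gamma',\alpha)$. On the event $v$, the state $(p,j,\xi,\gamma,u)$ moves to
\[
\begin{array}{l@{\qquad}l}
(p',j-1,\xi) & \text{if } j>0,\\
(p',m-1,\gamma') & \text{if } j=0,\ \xi\in\Gamma \text{ and } \alpha\neq\start,\\
\langle p',\gamma'\rangle & \text{if } j=0,\ \xi\in\Gamma \text{ and } \alpha=\start,\\
(p',m-1,\star) & \text{if } j=0,\ \xi=\star \text{ and } \alpha=\keep.
\end{array}
\]
In the remaining case it has no transition on $v$.
\item We have $\langle p,\gamma\rangle\xrightarrow{\tau}(p,m-1,\gamma)$ and $\langle p,\gamma\rangle\xrightarrow{f}(p,m-1,\star)$.
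\item Every state with $\xi=\star$ moves to $\sink$ on $\alarm$, and $\sink$ has a loop on $\alarm$.
\item We have $\trap\xrightarrow{f}\trap'$, and both $\trap$ and $\trap'$ have a loop on the event $0$.
\end{enumerate}
This LTS is deterministic and, for fixed $\R$, has $O(m)$ states. Every state has an outgoing transition, and there is no unobservable cycle. Only faulty runs reach a state with $\xi=\star$, so every observation containing $\alarm$ is surely faulty.

\begin{lemma}\label{lem:lts}
A strategy of finite cost $\kappa$ in $G(\R,w)$ yields a live controller of delay at most $2\kappa$ for $\A(\R,w)$. Conversely, a live controller of finite delay $d$ yields a strategy of cost at most $d/2$. If the controller is given by a pilot of size $M$, then the strategy has size $M$.
\end{lemma}

\begin{proof}
To a play of $G(\R,w)$, we associate the word $\go\,(\gamma_0,u_0)\,v_0\,(\gamma_1,u_1)\,v_1\dots$, where $\gamma_t$ is the symbol scanned in step $t$ and $u_t,v_t$ are the bits chosen in that step. The finite prefixes of such words are called \emph{honest}. An honest word is \emph{complete} if it ends with $\go$ or with a bit.

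Let $\sigma$ be a complete honest word that describes $t$ steps, and let $p$ be the control state of $\R$ after these steps. Leave aside the runs that end in a state $\langle p,\gamma\rangle$, which can only be continued by rule~4. By induction on $t$, rules~1 to~4 give the following description of the runs with observation $\sigma$.
\begin{itemize}
\item[\emph{(i)}] The correct runs end exactly in the $m$ states $(p,j,\xi_j)$, where $\xi_j$ is the current content of cell $(t+j)\bmod m$.
\item[\emph{(ii)}] There is exactly one faulty run for each job currently present. If the job is in cell $(t+j)\bmod m$ and was created in step $t_0$, its run ends in $(p,j,\star)$ and has age $2(t-t_0-1)$.
\end{itemize}
Each of these runs is extended by one transition on any event $(\gamma,u)$ that keeps the word honest, and none of them then enters $\trap$. Two facts follow. First, no honest word is surely faulty. Second, along the word of a play, the run of a job with finite lifetime $\ell$ reaches age $2\ell-1$ and no greater age, while the run of a job with infinite lifetime reaches every age.

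Take a strategy of cost $\kappa$. After a complete honest word, let the controller enable only $(\gamma,u)$, where $\gamma$ is the scanned symbol and $u$ is the bit prescribed by the strategy. After any other word, let it enable nothing. The observation of an allowed run then either contains $\alarm$ or is a prefix of the word of a play consistent with the strategy. The controller is live. Indeed, an allowed run can end in a main state only after a complete honest word, and it then has a transition on the enabled event. All other states have an uncontrollable transition. An allowed faulty run without $\alarm$ has age at most $2\kappa-1$, so the delay is at most $2\kappa$.

Conversely, take a live controller of finite delay $d$. Let $\sigma$ be a complete honest word that is the observation of an allowed run, and let $\gamma$ be the symbol scanned next. By \emph{(i)}, some allowed correct run with observation $\sigma$ ends in $(p,0,\gamma)$. All transitions from this state are controllable, so some event $(\gamma',u)$ is enabled after $\sigma$. If $\gamma'\neq\gamma$, then this run can be extended to $\trap$. For every $\ell$, the word $\sigma\,(\gamma',u)\,0^\ell$ is then the observation of a correct run and of an allowed faulty run of age $\ell$, which contradicts $d<\infty$. Hence every enabled event announces $\gamma$.

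Let the strategy play the least $u$ such that $(\gamma,u)$ is enabled. All prefixes of the word of a play consistent with this strategy are observations of allowed runs. By the two facts above, every job in such a play has a finite lifetime $\ell$ with $2\ell-1<d$. So the cost is at most $d/2$. Finally, the state of a pilot after $\sigma$ determines the chosen event $(\gamma,u)$. Together with the next bit $v$, it determines the state after $\sigma\,(\gamma,u)\,v$. This gives a Moore machine on the states of the pilot.
\qed\end{proof}

The two lemmas combine into the reduction that we use in the sequel.

\begin{proposition}\label{prop:reduction}
For every referee $\F$ there are an alphabet $\Sigma$ and an integer $C\ge1$ with the following property. For all large enough $m$ and all $r\in\Delta^m$, one can compute in polynomial time an integer $L\ge1$ and a deterministic LTS $\A$ over $\Sigma$, with at most $Cm$ states, such that
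\[
\ind(\A)=2L\cdot\val(G(\F,r)).
\]
Moreover, a pilot of size $M$ and finite delay $d$ yields a strategy of size $M$ and cost at most $d/(2L)$ in $G(\F,r)$.
\qed\end{proposition}

\begin{proof}[of Theorem~\ref{thm:memory}]
Apply Proposition~\ref{prop:reduction} to the referee of Proposition~\ref{prop:copy}, with
\[
m=\lfloor n/C\rfloor\qquad\text{and}\qquad k=\min\bigl(\lceil1/\epsilon\rceil-1,\;2^m\bigr).
\]
We obtain an LTS with at most $n$ states and index $2Lk$. As $\epsilon k<1$, a $(1+\epsilon)$-optimal pilot has delay less than $2L(k+1)$. It yields a strategy of the same size and of cost less than $k+1$, hence at most $k$. Its size is therefore at least $k^m$.

For large $n$ we have $m\ge n/(2C)$. Since $4\le1/\epsilon\le2^n$, we have $\lceil1/\epsilon\rceil-1\ge(1/\epsilon)^{1/2}$ and $2^m\ge(1/\epsilon)^{1/(2C)}$. Thus $k^m\ge(1/\epsilon)^{n/(4C^2)}$. For the last claim, take $\epsilon=2^{-n}$.
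\qed\end{proof}

\section{Computational complexity of the index}\label{sec:time}

Large pilots do not by themselves make the index hard to compute, since the index is a number with only $O(n)$ bits. We now show that the same bounds nevertheless hold for time.

\begin{theorem}\label{thm:time}
There are an alphabet $\Sigma$ and a constant $c>0$ with the following property. Let $b:\nat\to\nat$ be computable in time polynomial in $n$, with $2\le b(n)\le n$ for all large $n$, and let $\epsilon(n)=2^{-b(n)}$. No algorithm computes an $\epsilon(n)$-estimate of the index of every actively diagnosable deterministic LTS over $\Sigma$ with $n$ states in time $O\bigl((1/\epsilon(n))^{cn}\bigr)$. In particular, no algorithm computes the index in time $O(2^{cn^2})$.
\end{theorem}

\subsection{Storing a tape in the ages of jobs}

We consider alternating Turing machines~\cite{CKS81} with one tape over $\{0,1\}$. The input is written at the left end and is followed by zeros. Every non-halting state is existential or universal, and has two transitions for each scanned symbol. For convenience, a halting configuration has two transitions to itself. Suppose that all branches on a given input reach a halting state. Then the input is accepted if the existential player can avoid the rejecting states forever, and otherwise the universal player can force a rejecting state.

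The next proposition simulates $N\beta$ tape cells with only $2N$ slots, for any $\beta\le N$.

\begin{proposition}\label{prop:line}
For every alternating machine $\M$ there is a referee $\F$ with the following property. Let $1\le\beta\le N$, $k=2^\beta$ and $m=2N$. Consider an input of length at most $N$ on which all branches of $\M$ halt and use at most $N\beta$ cells. From $N$, $\beta$ and this input, one can compute in time polynomial in $N$ a register $r\in\Delta^m$ such that
\begin{itemize}
\item $\val(G(\F,r))\le k$ if $\M$ accepts;
\item $k+1\le\val(G(\F,r))\le2k$ if $\M$ rejects.
\end{itemize}
\end{proposition}

\begin{proof}
Cut the tape into $N$ blocks of $\beta$ cells, and identify the possible contents of a block with the numbers $1,\dots,k$. Arrange the slots in two banks, as pairs $(0,i)$ and $(1,i)$ with $1\le i\le N$. Divide time into \emph{epochs} $e=0,1,\dots$ of $k$ rounds each, and number the rounds of each epoch from $1$ to $k$.

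During epoch $e$, the referee starts exactly one job in each slot $(e\bmod2,i)$, in a round that we denote by $x^e_i$. The vector $x^e$ represents the tape, but it is never stored in the register. At the end of epoch $e$, the register holds a state of $\M$, a head position, the number $x^e_h$ for the block $h$ that contains the head, and the sum $S^e=\sum_ix^e_i$.

In epoch $0$, the state and the head position are the initial ones, and $x^0$ is the initial tape. The referee keeps the input in its register and recomputes the numbers $x^0_i$ from it in each round. An epoch $e\ge1$ proceeds as follows.
\begin{enumerate}
\item In the first round, the referee selects one of the two transitions of $\M$. It uses the bit $u_m$ if the state is existential, and the bit $v_m$ otherwise. From $x^{e-1}_h$, it computes the new state, the new head position and the new content $\zeta$ of block $h$. Let $h'$ be the block of the new head position. A move that would leave the $N\beta$ cells is replaced by entering a rejecting state without moving.
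\item For $1\le i\le N$, let $y^e_i$ be the first round of the epoch in which $u_i=1$, or $k$ if there is none. The referee clears slot $((e-1)\bmod2,i)$ in round $y^e_i$.
\item For $i\neq h$, it starts the job in slot $(e\bmod2,i)$ in that same round, so that $x^e_i=y^e_i$. It starts the job in slot $(e\bmod2,h)$ in round $x^e_h=\zeta$.
\item Meanwhile, it accumulates $\sum_iy^e_i$ and $S^e$, and records $x^e_{h'}$.
\end{enumerate}
At the end of an epoch $e$, the referee abandons the simulation and applies the penalty if the state of $\M$ is rejecting, or if $e\ge1$ and $\sum_iy^e_i\neq S^{e-1}$.

The register holds the input, one flag per slot, the parity of $e$, a flag for epoch $0$, and a constant number of integers with $O(\beta+\log N)$ bits. This is $O(m)$ bits, and each update takes polynomial time and linear space. Every job other than the penalty job is removed at the latest in the epoch after its creation. So every play has cost at most $2k$.

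We claim that a play has cost at most $k$ if and only if it has no penalty and $y^e=x^{e-1}$ for all $e\ge1$. Indeed, in a play without penalty, the job of block $i$ created in epoch $e-1$ has lifetime $k+y^e_i-x^{e-1}_i$. These lifetimes are all at most $k$ exactly when $y^e_i\le x^{e-1}_i$ for all $i$. As the two sums agree, this is equivalent to $y^e=x^{e-1}$.

As long as $y^e=x^{e-1}$ holds, $x^e$ is obtained from $x^{e-1}$ by replacing block $h$ with $\zeta$. By induction, $x^e$ and the register then describe the configuration of $\M$ after the $e$ selected transitions. If $\M$ accepts, the controller follows a winning strategy of the existential player and plays $y^e=x^{e-1}$, which it can compute from the history. No penalty occurs, and the cost is $k$. If $\M$ rejects, the environment follows a winning strategy of the universal player for as long as $y^e=x^{e-1}$. Either this equality eventually fails, or a rejecting state is reached. In both cases, the cost is at least $k+1$.
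\qed\end{proof}

\subsection{Diagonalization}

We diagonalize directly, so that the constant $c$ does not depend on the function $b$. Fix an encoding of deterministic one-tape Turing machines by binary words, in which every machine has arbitrarily long codes. Let $\Diag$ be the set of pairs $(z,s)$, with $s\ge|z|$, such that the machine with code $z$ does not accept $z$ within $2^s$ steps. Membership in $\Diag$ is decidable in time $2^{O(s)}$ by simulation.

Chandra, Kozen and Stockmeyer~\cite{CKS81} proved that the languages decidable in deterministic time $2^{O(n)}$ are exactly those decidable in alternating space $O(n)$. We apply this to $\Diag$ with $s$ written in unary, and let the alternating machine first convert $s$ from binary to unary. A step counter makes all branches halt. We obtain an alternating machine $\M$ of the form described above and an integer $a\ge1$ such that, given $(z,s)$ in binary with $s\ge|z|\ge1$, the machine $\M$ decides whether $(z,s)\in\Diag$ using at most $as$ cells. By enlarging $a$, we may assume that this input has length at most $a|z|$ whenever $s\le|z|^2$.

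\begin{proof}[of Theorem~\ref{thm:time}]
Let $\F$ be the referee of Proposition~\ref{prop:line} for $\M$. Let $\Sigma$ and $C$ be given by Proposition~\ref{prop:reduction} for $\F$. Put $C'=2aC$ and $c=1/(8C'^2)$. Suppose that, for some function $b$ as in the statement, an algorithm computes $\epsilon(n)$-estimates in time $O(2^{cnb(n)})$.

For a long enough word $z$, define
\[
n=C'|z|,\qquad \beta=\min(b(n)-1,\,|z|),\qquad s=\beta|z|,\qquad N=a|z|,\qquad k=2^\beta.
\]
Then $1\le\beta\le N$ and $|z|\le s\le|z|^2$. The input $(z,s)$ has length at most $N$, and $\M$ uses at most $as=N\beta$ cells on it. Propositions~\ref{prop:line} and~\ref{prop:reduction} therefore give, in time polynomial in $|z|$, an integer $L$ and an actively diagnosable deterministic LTS $\A$ with at most $2CN=n$ states such that
\[
\ind(\A)\le2Lk\ \text{ if }(z,s)\in\Diag,\qquad\qquad \ind(\A)\ge2L(k+1)\ \text{ otherwise.}
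\]
We add unreachable states with an observable loop until $\A$ has exactly $n$ states. Since $\epsilon(n)k<1$, an $\epsilon(n)$-estimate of $\ind(\A)$ is less than $2L(k+1)$ if and only if $(z,s)\in\Diag$.

Hence there is a one-tape machine $\mathcal D$ that accepts a long word $z$ if and only if $(z,s)\in\Diag$. The passage to one tape at most squares the running time, so $\mathcal D$ runs in time $|z|^{O(1)}+O(2^{2cnb(n)})$. We have $b(n)-1\ge b(n)/2$ and $|z|=n/C'\ge b(n)/C'$. Thus $\beta\ge b(n)/(2C')$, and
\[
s\;\ge\;\frac{n\,b(n)}{2C'^2}\;=\;4cn\,b(n).
\]
As also $s\ge|z|$, the machine $\mathcal D$ halts within $2^s$ steps on all long enough words. Let $z$ be a long enough code of $\mathcal D$. Then $\mathcal D$ accepts $z$ if and only if it does not accept $z$, a contradiction. The last claim is the case $b(n)=n$.
\qed\end{proof}

\section{Approximation algorithm}\label{sec:algorithm}

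We now match both lower bounds. The bound for optimal pilots is already in~\cite{HHMS}, and we recover it as a limit case.

\begin{theorem}\label{thm:upper}
Given an LTS with $n$ states and a rational $\epsilon$ with $0<\epsilon\le1$, one can decide whether the LTS is actively diagnosable and, if so, compute an $\epsilon$-estimate of its index and a $(1+\epsilon)$-optimal pilot of size $2^{O(n)}(1/\epsilon)^n$. The running time is $(2/\epsilon)^{O(n)}$ times a polynomial in the length of the input.
\end{theorem}

\subsection{Games on observations}

For an observation $\sigma$, let $U_\sigma$ (resp.\ $V_\sigma$) be the set of last states of the correct (resp.\ faulty) runs with observation $\sigma$. A set $E\subseteq\Sigma_c$ is \emph{admissible} after $\sigma$ if every state of $U_\sigma\cup V_\sigma$ has an outgoing transition whose event is in $E$ or is uncontrollable. A controller is live if and only if it chooses an admissible set after the observation of every allowed run.

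Live controllers thus correspond to the strategies in the following game. In each round, the controller chooses an admissible set $E$. Its opponent then extends $\sigma$ by an observable event that is in $E$ or is uncontrollable, and that labels a transition from $U_\sigma\cup V_\sigma$. Such an event exists because there is no unobservable cycle. The moves available to the players depend only on $(U_\sigma,V_\sigma)$, and the same holds for the update of this pair. We will use the fact that finite safety and B\"uchi games admit memoryless winning strategies~\cite{GTW02}.

The next bound is essentially that of~\cite{HHMS}. We include the short proof.

\begin{lemma}\label{lem:index}
An actively diagnosable LTS with $n$ states has index at most $B=2\cdot6^n+1$.
\end{lemma}

\begin{proof}
Play the game on triples $(U,V,W)$ with $W\subseteq V$, where initially $W=V$. If $W\neq\emptyset$, the next value of $W$ consists of the states reached from $W$ by the observed event followed by unobservable events. If $W=\emptyset$, its next value is the new set $V$. There are $J=6^n$ positions. Call a position a \emph{target} if $U=\emptyset$ or $W=\emptyset$.

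A live controller of finite delay visits targets infinitely often. Otherwise, $W$ would witness faulty runs of unbounded age while $U$ stays nonempty. So some memoryless strategy wins this B\"uchi game. Under it, any $J+1$ consecutive positions contain a target, since otherwise the opponent could repeat a cycle without targets.

Suppose that this strategy allows a run of age at least $2J+1$ whose observation is not surely faulty, and let its first fault occur after $t$ observable events. The set $U$ is nonempty all along the run, so $W=\emptyset$ at some time $t_1$ with $t\le t_1\le t+J$. From time $t_1+1$ on, $W$ contains the current state of the run. The positions at times $t_1+1,\dots,t_1+J+1$ are then not targets, a contradiction.
\qed\end{proof}

\subsection{Coarse ages}

Fix $d\in\{0,\dots,B\}$, and let
\[
g=\lfloor\epsilon d/2\rfloor+1\qquad\text{and}\qquad H=\lceil(d-1)/g\rceil .
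\]
Notice that $g\le B$ and $-1\le H\le\lceil2/\epsilon\rceil$. Consider a faulty run with $t$ observable events, $t_0$ of which precede its first fault. Its \emph{coarse age} is $\lfloor t/g\rfloor-\lfloor t_0/g\rfloor$. For a run of age $\ell$, the coarse age lies between $\lfloor\ell/g\rfloor$ and $\lceil\ell/g\rceil$.

For an observation $\sigma$ and a state $q\in V_\sigma$, let $F_\sigma(q)$ be the largest coarse age of a faulty run with observation $\sigma$ that ends in $q$, capped at $H+1$. Let $F_\sigma(q)=-1$ for $q\notin V_\sigma$. The triple $(U_\sigma,F_\sigma,|\sigma|\bmod g)$ can be updated in polynomial time when an event is observed. We follow the transitions on this event, add one to the nonnegative counters if the last component returns to $0$, and close under unobservable transitions. Counters are merged by taking the maximum and are capped at $H+1$. A fault transition from a state of $U$ contributes the value $0$.

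Let $G_d$ be the game on these triples in which the controller must avoid the positions where $U\neq\emptyset$ and $F(q)>H$ for some $q$.

\begin{lemma}\label{lem:coarse}
If $\ind(\A)\le d$, then the controller wins $G_d$. Every winning strategy in $G_d$ is a live controller of delay at most $d+2(g-1)\le(1+\epsilon)d$.
\end{lemma}

\begin{proof}
Take a live controller of delay at most $d$. As long as $U\neq\emptyset$, every allowed faulty run has age at most $d-1$, and hence coarse age at most $H$. So this controller wins. Conversely, under a winning strategy and as long as $U\neq\emptyset$, the age $\ell$ of an allowed faulty run satisfies $\lfloor\ell/g\rfloor\le H$. Thus $\ell\le Hg+g-1\le d-1+2(g-1)$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
The game $G_d$ has at most $2^n(H+3)^ng\le(12/\epsilon)^nB$ positions. We solve it by the usual greatest fixpoint computation. There is no need to enumerate the subsets of $\Sigma_c$. As admissibility is preserved under supersets, it suffices to test, at each position, the set of all controllable events that do not lead out of the current approximation of the winning region. The time is therefore polynomial in the number of positions and the length of the input.

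We try $d=0,1,\dots,B$ and stop at the first $d$ for which the controller wins. By Lemmas~\ref{lem:index} and~\ref{lem:coarse}, such a $d$ exists if and only if $\A$ is actively diagnosable, and then
\[
d\;\le\;\ind(\A)\;\le\;d+2(g-1)\;\le\;(1+\epsilon)\cdot\ind(\A).
\]
So $d+2(g-1)$ is an $\epsilon$-estimate. The winning region, equipped with a memoryless winning strategy and the verdict ``$U=\emptyset$'', is a $(1+\epsilon)$-optimal pilot.
\qed\end{proof}

For $\epsilon=1/(B+1)$, the estimate is the index and the pilot is optimal. Together with Theorems~\ref{thm:memory} and~\ref{thm:time}, this gives our main result.

\begin{corollary}\label{cor:main}
For actively diagnosable LTSs with $n$ states, the worst-case size of a smallest optimal pilot is $2^{\Theta(n^2)}$. For $2^{-n}\le\epsilon\le1/4$, the worst-case size of a smallest $(1+\epsilon)$-optimal pilot is $(1/\epsilon)^{\Theta(n)}$. Over the fixed alphabet of Theorem~\ref{thm:time}, the index can be computed in time $2^{O(n^2)}$ but not in time $2^{o(n^2)}$.
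\qed\end{corollary}

\section{Extension to bounded synthesis}\label{sec:synthesis}

\paragraph{Universal $K$-co-B\"uchi automata --}
Let $O$ and $I$ be finite sets of outputs and inputs. A universal co-B\"uchi automaton over $O\times I$ has a finite set of states, an initial state, a nonempty set of successors for each state and letter, and a set of \emph{rejecting} states. A strategy $I^*\to O$ produces one infinite word over $O\times I$ for each infinite sequence of inputs. It \emph{$K$-realizes} the automaton if every run on each of these words visits rejecting states at most $K$ times in total.

Bounding the number of rejecting visits is the basis of Safraless synthesis~\cite{KV05,SF07,FJR11}. For an automaton with $n$ states, $K$-realizability reduces to a safety game whose safe positions are the $(K+2)^n$ functions from states to $\{-1,\dots,K\}$. This gives strategies of size at most $(K+2)^n$. Our constructions show that the exponent cannot be reduced by more than a constant factor.

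\begin{theorem}\label{thm:synthesis}
There are alphabets $O$ and $I$ and a constant $c>0$ such that the following hold.
\begin{enumerate}
\item For all large enough $n$ and all $K$ with $2\le K\le2^{cn}$, there is an automaton with at most $n$ states for which $K$ is the least realizable bound, and every strategy that $K$-realizes it has size at least $K^{cn}$.
\item No algorithm decides $K$-realizability for all automata with $n$ states and all $K\le2^n$ in time $O(2^{cn^2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a job game $G(\F,r)$, and let $\R$, $w$ and $L$ be as constructed in Lemma~\ref{lem:ring}. Let $O=\Gamma\times\{0,1\}$ and $I=\{0,1\}$. The automaton has the main states $(p,j,\xi)$ of $\A(\R,w)$, an initial state, and two sinks $\bot$ and $\top$. On the letter $((\gamma,u),v)$, with $\delta(p,\gamma,u,v)=(p',\gamma',\alpha)$, the successors of $(p,j,\xi)$ are
\[
\begin{array}{l@{\qquad}l}
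(p',j-1,\xi) & \text{if } j>0,\\
\bot & \text{if } j=0 \text{ and } \xi\in\Gamma\setminus\{\gamma\},\\
(p',m-1,\gamma'), \text{ and also } (p',m-1,\star) \text{ when } \alpha=\start, & \text{if } j=0 \text{ and } \xi=\gamma,\\
(p',m-1,\star) \text{ when } \alpha=\keep, \text{ and } \top \text{ otherwise,} & \text{if } j=0 \text{ and } \xi=\star.
\end{array}
\]
The initial state has all the successors of the states $(p_0,j,w_j)$ for $0\le j<m$. The rejecting states are $\bot$ and the states $(p,0,\star)$ in which $p$ indicates an action sweep. The automaton has $O(m)$ states.

As in Lemma~\ref{lem:lts}, some run reaches $\bot$ as soon as an output announces a wrong symbol. If this never happens, the runs follow the cells and the jobs of the play. The run of a job that lives for $\ell$ rounds visits exactly $\ell$ rejecting states, one in each action sweep after the one that creates it, up to and including the one that removes it. So a strategy $K$-realizes the automaton if and only if it always announces the scanned symbol and its bits form a strategy of cost at most $KL$ in $G(\R,w)$. By Lemma~\ref{lem:ring}, the least realizable bound is $\val(G(\F,r))$, and a $K$-realizing strategy of size $M$ yields a strategy of size $M$ and cost at most $K$ in $G(\F,r)$.

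The first claim now follows from Proposition~\ref{prop:copy} with $k=K$ and $m=\Theta(n)$. For the second, repeat the proof of Theorem~\ref{thm:time} with $b(n)=n$ and $K=k$, using this automaton in place of $\A$. The two claims use different referees. We obtain common alphabets by taking the union of the two sets of outputs and sending every state to $\bot$ on the outputs that it does not use.
\qed\end{proof}

\paragraph{Least bounds --}
When no bound is prescribed, determinization~\cite{Pit07} gives strategies of size $2^{O(n\log n)}$. By Theorem~\ref{thm:synthesis}, achieving the least realizable bound may require size $2^{\Omega(n^2)}$. The least bound is itself at most $2^{O(n\log n)}$~\cite{SF07,FJR11}, so size $2^{O(n^2\log n)}$ always suffices for it. For active diagnosis, Lemma~\ref{lem:index} removes the logarithm from the exponent. We do not know whether it can be removed for general universal co-B\"uchi automata.

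\end{document}
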